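# Quasisymmetric rigidity and bounded geometry of one-dimensional maps without critical finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang proved that critically finite $C^{1+\alpha}$ maps with exponentially decaying partitions have bounded geometry and bounded nearby geometry, and hence are quasisymmetrically rigid. For critical points of polynomial type and matching orders, we prove rigidity with no assumption on the critical orbits, and in the class $C^{1+\mathrm{Dini}}$. For non-recurrent critical points of arbitrary real orders, we prove rigidity and give a necessary and sufficient condition for bounded geometry. We also answer a question of Jiang in the negative.

## 1. Introduction

Let $M$ be a circle or a compact interval. A function is *Dini* if its modulus of continuity $\omega$ satisfies $\int_0^1\omega(t)\,dt/t<\infty$. Equivalently, $\sum_n\omega(C\theta^n)<\infty$ for all $C>0$ and $0<\theta<1$.

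Let $\mathcal D$ be the class of $C^1$ maps $f:M\to M$ such that:

- $f(\partial M)\subset\partial M$, and $f$ has finitely many critical points, all interior;
- $f'$ is locally Dini away from the critical points;
- each critical point $c$ has a real *order* $\ell>1$, meaning that $f'(x)/|x-c|^{\ell-1}$ extends to a nonvanishing Dini function on a closed one-sided neighbourhood on each side of $c$.

A critical point is *of polynomial type* if $\ell$ is an integer and the two one-sided limits of $f'(x)/(x-c)^{\ell-1}$ agree.

We say that $f$ has *exponential decay* if there are $C>0$ and $\theta<1$ such that every open interval on which $f^n$ is injective and has no critical point has length at most $C\theta^n$.

Let $Q$ be a finite nonempty set containing $\partial M$ and the critical points. Let $\eta_n$ be the partition of $M$ cut out by $Q_n=\bigcup_{0\le j<n}f^{-j}(Q)$. The sequence $(\eta_n)$ has *bounded geometry* if $|I|/|J|$ is bounded below for all $I\subset J$ with $I\in\eta_{n+1}$ and $J\in\eta_n$. It has *bounded nearby geometry* if the same holds for all adjacent $I,J\in\eta_n$. A homeomorphism is *quasisymmetric* if adjacent intervals of equal length have images of uniformly comparable length.

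### Previous results

Jiang's *geometrically finite* maps [J2, J3] are maps in $\mathcal D$, with Hölder in place of Dini, that have exponential decay and finite critical orbits. His Main Theorem gives bounded geometry and bounded nearby geometry when $Q$ consists of $\partial M$ and the critical orbits. He deduces that topological conjugacies between such maps are quasisymmetric. His distortion lemma [J1] allows infinite critical orbits, provided they do not accumulate on the critical set.

The strongest later results require more smoothness.

- Clark and van Strien [CvS] proved quasisymmetric rigidity for $C^3$ maps with arbitrary critical orbits and no parabolic cycles. The critical points must be of polynomial type, with matching orders. They also treat parabolic cycles under extra assumptions, and they expect their theorem to fail for $C^2$ maps.
- Li [L] treated topologically exact $C^3$ interval maps with non-flat critical points and only hyperbolic repelling cycles. Such a map is quasisymmetrically conjugate to a constant-slope map exactly when it has no recurrent critical point.
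- Przytycki and Rohde [PR] proved quasiconformal rigidity of holomorphic Collet–Eckmann repellers.

I know of no earlier quasisymmetric rigidity theorem for $C^{1+\alpha}$ interval maps with recurrent critical points. Yet recurrence is the typical case. Almost every non-regular real quadratic map is Collet–Eckmann with a recurrent critical point [AM], and such maps have exponential decay [NS].

### New results

**Theorem 1.** *Let $f,g\in\mathcal D$, let $h$ be a homeomorphism with $h\circ f=g\circ h$, and suppose that $f$ has exponential decay. Assume one of the following.*

*(a) All critical points of $f$ and $g$ are of polynomial type, and $h$ is a bijection between the critical sets that preserves orders.*

*(b) Neither map has a recurrent critical point.*

*Then the following are equivalent: $g$ has exponential decay; $h$ is Hölder; $h$ is quasisymmetric.*

Part (a) is the principal result. It places no restriction on the critical orbits. In particular, ratios of adjacent or nested partition intervals for $(f,Q)$ and $(g,hQ)$ control each other, even when the geometry is unbounded. Part (b) contains Jiang's rigidity theorem.

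**Theorem 2.** *Let $f\in\mathcal D$ have exponential decay, and suppose that each point of $Q$ is periodic or non-recurrent. The following are equivalent:*

1. *$(\eta_n)$ has bounded geometry;*
2. *$(\eta_n)$ has bounded nearby geometry;*
3. *$\inf\{|f^{n-1}(I)|:n\ge1,\ I\in\eta_n\}>0$.*

*All three hold if $\bigcup_n f^n(Q)\setminus Q$ is at positive distance from $Q$.*

Jiang's Main Theorem is contained in the Hölder case with $f(Q)\subset Q$.

**Theorem 3.** *(a) For every concave modulus $\omega$ that is not Dini, there is an expanding circle map, with $f'$ of modulus $O(\omega)$, whose Markov partitions do not have bounded nearby geometry. Its conjugacy to the doubling map is not quasisymmetric.*

*(b) For each $0<\alpha<1$ there is a $C^{1+\alpha}$ map in $\mathcal D$ with two quadratic critical points that is topologically conjugate to $4y^3-3y$ on $[-1,1]$, has only hyperbolic repelling cycles, and does not have exponential decay.*

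Part (a) is a folklore construction, included to show that the Dini condition is sharp. Part (b) answers Question 1 of [J2] negatively. It also shows that the theorem of [CvS] fails in class $C^{1+\alpha}$, so some expansion hypothesis is needed there. Recurrent critical points that are not of polynomial type are not treated here.

### Method and credit

Theorems 1(b) and 2 use the standard bounded-criticality argument, as in [L].

For Theorem 1(a) we extend the maps to a complex strip. We cover the strip by sets that are round for both maps and apply a length–area estimate. This follows the spirit of Heinonen–Koskela [HK] and [PR]. Times of bounded criticality come from a lemma of Denker, Przytycki and Urbański [DPU], which we reprove in our setting.

The difficulty is that iterates of a non-holomorphic extension generally have unbounded dilatation. The new ingredient is a stopping rule (§7) under which the dilatation stays bounded for both maps. The reason is that a time at which we cannot stop forces the preceding orbit to be exponentially close to the real line.

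### Conventions

We may assume that $h$ preserves orientation. If $M=[0,1]$, we extend $f,g,h$ as odd maps of $\mathbb R/2\mathbb Z$ and double $Q$. This preserves the hypotheses. So we assume that $M=\mathbb R/\mathbb Z$ and work with lifts to $\mathbb R$ satisfying $hf=gh$.

Critical points are counted modulo $1$, and $d$ is their number. Constants $C\ge1$ and $\theta<1$ may change from line to line. In §§2–7 all maps have exponential decay.

## 2. Real shrinking

**Lemma 1.** *No critical point is periodic. Moreover:*

*(i) There is $\varepsilon_0>0$ such that, if $|f^jJ|\le\varepsilon_0$ for $0\le j\le n$, then $|J|\le C\theta^n$.*

*(ii) For each $\varepsilon>0$ there is $r>0$ such that $|f^nJ|\le r$ implies $|J|\le\min(\varepsilon,C\theta^n)$.*

*Proof.* Next to a periodic critical point there would be an interval on which every iterate is injective and has no critical point. This contradicts exponential decay.

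(i) Given $N$, take $\varepsilon_0$ smaller than the distances between critical points and smaller than all $\operatorname{dist}(f^kc,c+\mathbb Z)$ for $1\le k\le N$. At most $d(1+n/N)$ of the intervals $f^jJ$ then contain a critical point. So $J$ splits into at most $2^{d(1+n/N)}$ intervals to which exponential decay applies. Choose $N$ large.

(ii) Decrease $\varepsilon\le\varepsilon_0$ so that $|fJ|\le\varepsilon$ implies $|J|\le\varepsilon_0$. Choose $n_0$ with $C\theta^{n_0}\le\varepsilon$. Choose $r$ so that $|f^nJ|\le r$ implies $|J|\le\varepsilon$ for $n\le n_0$. For larger $n$, induction gives $|f^jJ|\le\varepsilon$ for $1\le j\le n$, hence $|J|\le\varepsilon_0$. In both cases (i) finishes the proof. ∎

By (ii), every interval on which $f^n$ is injective is exponentially short: cut its image into boundedly many intervals of length at most $r$. Hence, in Theorem 1, a Hölder $h$ transfers exponential decay to $g$. Quasisymmetric maps are Hölder. It remains to prove that $h$ is quasisymmetric when both maps have exponential decay.

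## 3. The non-recurrent case

For $J\subset T$, where $T\setminus J$ has components $L$ and $R$, put $\operatorname{Cr}(T,J)=|T||J|/(|L||R|)$. Say that $J$ has *space* $\tau$ in $T$ if $|L|,|R|\ge\tau|J|$.

We use the real Koebe principle [dMvS, Theorem IV.1.2]. Suppose that a $C^1$ diffeomorphism $\psi$ of $T$ multiplies all cross-ratios of subintervals by at least $\kappa>0$, and that $\psi J$ has space $\tau$ in $\psi T$. Then $|\psi'(x)/\psi'(y)|\le K(\kappa,\tau)$ for $x,y\in J$. The cross-ratio inequality also shows directly that $J$ has space $\tau'(\kappa,\tau)>0$ in $T$.

**Lemma 2.** *If $f$ has no recurrent critical point, there are $r,C,D>0$ such that, for all intervals $I\subset J$ with $|f^nJ|\le r$,*
$$C^{-1}\Big(\frac{|I|}{|J|}\Big)^D\le\frac{|f^nI|}{|f^nJ|}\le C\frac{|I|}{|J|}.\tag{1}$$

*Proof.* Near a critical point, $|fI|\asymp|I|(\operatorname{dist}(I,c)+|I|)^{\ell-1}$. This gives (1) for $n=1$ and short $J$.

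Put $J_j=f^jJ$. Let $T_n$ be the open interval concentric with $J_n$ and three times as long. Let $T_j$ be the component of $f^{-1}T_{j+1}$ containing $J_j$. By Lemma 1, $|T_j|\le\min(\varepsilon,C\theta^{n-j})$, with $\varepsilon$ as small as we wish. By non-recurrence, each critical point lies in at most one $T_j$. Thus $f^n|T_0$ consists of at most $d$ critical steps and $d+1$ diffeomorphic stretches.

On each side of $c$ we have $f=f(c)\pm|\psi|^\ell$, where $\psi$ is a diffeomorphism with Dini derivative. The map $x^\ell$ has negative Schwarzian derivative and so expands cross-ratios. Hence each diffeomorphic stretch multiplies cross-ratios by at least $\exp(-C\sum_j\omega(|T_j|))\ge\kappa$, for a suitable Dini modulus $\omega$.

Space therefore pulls back through each stretch. It also pulls back through a critical step. Indeed, if $J_{j+1}$ has space $\tau$ and $L$ is a component of $T_j\setminus J_j$, then $|fL|\ge\tau|J_{j+1}|$. The one-step inequality (1) for $L\subset L\cup J_j$ gives $|L|\ge\tau'|J_j|$.

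So every stretch has uniformly bounded distortion on the corresponding image of $J$. Composing at most $2d+1$ estimates gives (1). ∎

**Proof of Theorem 1(b).** Let $I$ be either half of a short interval $J$. Let $n$ be the first time at which $|f^nJ|$ exceeds a small fixed constant, chosen so that Lemma 2 applies to both $f^n|J$ and $g^n|hJ$. By the lower bound in (1), $|f^nI|$ is bounded below. Hence so is $|g^nhI|=|hf^nI|$. The upper bound in (1) for $g$ now bounds $|hI|/|hJ|$ below. ∎

**Proof of Theorem 2.** No critical point is periodic, so none is recurrent, and Lemma 2 applies.

Assume condition 3. Choose $N$ so that the intervals of $\eta_N$ are shorter than $r/2$. For $n\ge N$, the map $f^{n-N}$ sends each interval of $\eta_n$ into an interval of $\eta_N$. Since $f$ is Lipschitz, the images under $f^{n-N}$ of the intervals of $\eta_n$ and $\eta_{n+1}$ have lengths bounded below. Apply the upper bound in (1) with $J$ an interval of $\eta_n$, or a union of two adjacent ones. This gives conditions 1 and 2.

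For the converses, let $I\in\eta_n$ with $|f^{n-1}I|\le r/4$, where $r$ is small and fixed. Pull back the open interval of length $r$ concentric with $f^{n-1}I$ to an interval $T\supset I$.

We claim that $\#(T\cap Q_n)$ is uniformly bounded. Each $f^j|T$ with $j<n$ is at most $2^d$-to-one. A non-recurrent $q\in Q$ lies in at most one $f^jT$. If $q$ is periodic, its preimages in $Q_n$ are mapped by $f^{n-1}$ into the finite orbit of $q$. This proves the claim.

Under condition 2, the claim gives $|T|\le C|I|$, and we put $J=T$. Under condition 1, only boundedly many distinct partition intervals lie between $I$ and $T$. So the smallest partition interval $A\supset I$ not contained in $T$ has $|A|\le C|I|$, and we put $J=A\cap T$. In both cases $|J|\le C|I|$ and $r/4\le|f^{n-1}J|\le r$. The lower bound in (1) gives condition 3.

For the last assertion, let $j<n$ be the later of the first times at which the two endpoints of $I$ hit $Q$. Then $f^jI$ has one endpoint in $Q$ and the other in the forward orbit of $Q$. Its length is therefore bounded below. By Lemma 1(ii), so is $|f^{n-1}I|$. ∎

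## 4. Complex extensions

In §§4–7 we assume hypothesis (a). Everything done for $f$ is also done for $g$.

### The extension

We first write $f=p\circ\varphi$, where $p$ is real analytic and $\varphi$ is a circle diffeomorphism with Dini derivative. If $d=0$, take $p$ affine. Otherwise, set
$$p'(x)=\pm q(x)\prod_c\sin^{\ell_c-1}\pi(x-c),$$
where $q$ is a positive trigonometric polynomial and the sign matches that of $f'$. The product is $1$-periodic because $f'$ changes sign an even number of times.

A *lap* is the closure of a component of the complement of the critical set. As $q$ varies, the vectors $(\int_L|p'|)_L$, indexed by the $d$ laps, form a dense convex subset of the open positive orthant. They therefore fill it. So we can arrange that $p(c)=f(c)$ at all critical points.

Define $\varphi=p^{-1}\circ f$ on each lap. Near $c$ we have $f-f(c)=\pm\psi^\ell$ and $p-f(c)=\pm\psi_p^\ell$, where $\psi$ is a diffeomorphism with Dini derivative and $\psi_p$ is an analytic diffeomorphism. Thus $\varphi=\psi_p^{-1}\psi$ has the required regularity.

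Put
$$\Phi(x+iy)=\frac{\varphi(x+y)+\varphi(x-y)}2+i\,\frac{\varphi(x+y)-\varphi(x-y)}2,\qquad F=p\circ\Phi .$$
We restrict $F$ to a thin strip about $\mathbb R$ in which all its critical points are real. It is $C^1$, extends $f$, and commutes with complex conjugation. Its derivative at a real point $x$ is $f'(x)\,\mathrm{Id}$. Near $c$ it has the form $f(c)\pm\Psi^\ell$, where $\Psi$ is a $C^1$ diffeomorphism.

The singular values of $D\Phi$ are $\varphi'(x\pm y)$. So the dilatation of $F$ satisfies
$$\log K_F(z)\le C\omega(|\operatorname{Im}z|)\tag{2}$$
for a Dini modulus $\omega$. Let $G$ be the corresponding extension of $g$.

**Lemma 3.** *After decreasing $\varepsilon_0$, the following hold for connected sets $X$ that meet $\mathbb R$.*

*(i) If $\operatorname{diam}F^jX\le\varepsilon_0$ for $0\le j\le n$, then $\operatorname{diam}X\le C\theta^n$.*

*(ii) For each $\varepsilon>0$ there is $r>0$ such that $\operatorname{diam}F^nX\le r$ implies $\operatorname{diam}X\le\min(\varepsilon,C\theta^n)$.*

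*Proof.* Take $x\in X\cap\mathbb R$. Put $x_j=f^jx$ and $R_j=\sup_{z\in F^jX}|z-x_j|$. Fix $N$. Choose $\delta$ so small that visits of a real orbit to the $\delta$-neighbourhood of any given critical point are more than $N$ steps apart.

Suppose $|x_j-c|<\delta$, and put $m_j=R_j(|x_j-c|+R_j)^{\ell-1}$. With $C$ independent of $N$, we have
$$R_{j+1}\ge m_j/C,\qquad |f(y)-x_{j+1}|\le Ctm_j\quad\text{for real }|y-x_j|\le tR_j,\ t\le1 .$$
The second inequality follows from the bound on $f'$. For the first, the bi-Lipschitz coordinate $\Psi$ reduces us to $z^\ell$. A connected set of radius $R$ about one of its points $v$ meets every circle $|z-v|=s$ with $s<R$. Use $s=3R/4$ if $R\ge4|v|$, and $s=R/(16\ell)$ otherwise.

At all other times the same two inequalities hold with $m_j=|f'(x_j)|R_j$ and with $e^{1/N}$ in place of $C$, provided $\varepsilon_0$ is small.

Put $t_n=1$. Put $t_j=C^{-2}t_{j+1}$ in the first case and $t_j=e^{-2/N}t_{j+1}$ in the second. Then $f$ maps the real $t_jR_j$-neighbourhood of $x_j$ into the $t_{j+1}R_{j+1}$-neighbourhood of $x_{j+1}$. By Lemma 1(i), $t_0R_0$ decays exponentially at a rate independent of $N$. Since $t_0\ge C^{-2d(1+n/N)}e^{-2n/N}$, part (i) follows for large $N$.

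Part (ii) follows from (i) exactly as in Lemma 1. ∎

### Branches and chains

Fix a small $\rho>0$. A *branch* $\beta$ has a *base* $L\subset\mathbb R$ and a closed half-plane $\Pi$, upper or lower. It is a continuous right inverse of $F$ on
$$V=\{z\in\Pi:\operatorname{dist}(z,fL)<\rho\}$$
with $\beta\circ f=\mathrm{id}$ on $L$. There are two kinds.

- For each lap $L$ and each $\Pi$ there is one branch with base $L$.
- Near a critical point $c$, the set $F^{-1}\mathbb R$ bounds $2\ell$ sectors. The four sectors adjacent to $\mathbb R$ belong to lap branches. Each of the other $2\ell-4$ gives a branch with base $\{c\}$.

There are finitely many branches modulo integer translations. The local form of $F$ gives the following facts.

**(B1)** Each branch takes values in one closed half-plane. The point $\beta(z)$ is real only if $z\in fL$. Also $\operatorname{dist}(\beta(z),L)\le C|\operatorname{Im}\beta(z)|$.

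**(B2)** The sets $\beta(V\setminus\mathbb R)$ are pairwise disjoint. The images of the branches with values in a given closed half-plane cover a strip along $\mathbb R$ in that half-plane.

**(B3)** Since $h$ preserves critical orders, each branch $\beta$ of $F$ corresponds to a branch $\beta'$ of $G$ with base $hL$, the same half-planes and the same sector position. For real $y$, we have $\beta_1(y)=\beta_2(y)$ if and only if $\beta_1'(hy)=\beta_2'(hy)$, whenever all four points are defined.

A *$\delta$-chain of length $n$* consists of branches $\beta_0,\dots,\beta_{n-1}$ and real points $x_0,\dots,x_n$ such that:

- $x_j$ lies in the base of $\beta_j$, and $|f(x_j)-x_{j+1}|\le\delta$;
- $\beta_{j+1}$ takes values in the half-plane on which $\beta_j$ is defined.

We write $w=\beta_0\circ\dots\circ\beta_{n-1}$ and $w'=\beta_0'\circ\dots\circ\beta_{n-1}'$. The *image chain* $(\beta_j',hx_j)$ is a $\delta'$-chain for $G$, where $\delta'\to0$ as $\delta\to0$.

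**Lemma 4.** *For each $\varepsilon>0$ there is $r(\varepsilon)\in(0,\varepsilon]$ with the following property. Given $0<s<r\le r(\varepsilon)$, there are $\delta>0$ and $N$ such that, for every $\delta$-chain of length $n$:*

- *$w$ is defined on $B(x_n,r)\cap\Pi$, where $\Pi$ is the half-plane of $\beta_{n-1}$;*
- *the component of $F^{-n}B(x_n,r)$ containing the image of this half-disc lies in $B(x_0,\varepsilon)$, and lies in $B(x_0,s)$ if $n\ge N$.*

*Proof.* Assume $\varepsilon<\rho$. By Lemma 3(ii), choose $r(\varepsilon)$ so that, for real $y$, the component of $F^{-n}B(f^ny,2r)$ containing $y$ has diameter at most $\min(\varepsilon/2,C\theta^n)$. In particular $r\le\varepsilon/8$. For a $0$-chain $(\beta_j,y_j)$, backward induction shows that $w$ is defined on $B(y_n,2r)\cap\Pi$ and maps it into this component.

Choose $N$ with $C\theta^N<s/2$. By compactness modulo translations, if $\delta$ is small, every $\delta$-chain of length at most $2N$ is within $s/2$ of a $0$-chain with the same branches. This proves the lemma for $n\le2N$.

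For $n>2N$, use induction. The part of the chain after time $N$ pulls $B(x_n,r)$ back into $B(x_N,s)\subset B(x_N,r)$. Then apply the result to the first $N$ steps. ∎

## 5. Lifts of the conjugacy

Put $H_0(x+iy)=h(x)+iy$. Write $z_j=F^jz$, and let
$$\Omega_k(a)=\{z:|\operatorname{Im}z_j|\le a\text{ for }0\le j\le k\}.$$
For small $a$, (B1) and (B2) show that each $z\in\Omega_k(a)$ has a $Ca$-chain with $z_j=\beta_j(z_{j+1})$, $|x_j-z_j|\le Ca$ and $x_k=\operatorname{Re}z_k$. We call it a *chain of $z$*.

**Lemma 5.** *There are $0<a_1\le a_0$ and maps $H_k:\Omega_k(a_0)\to\mathbb C$ with the following properties.*

*(i) $H_k$ is continuous and injective, equals $h$ on $\mathbb R$, and preserves each open half-plane. If $k\ge1$ and $z=\beta(Fz)$, then $H_k(z)=\beta'(H_{k-1}(Fz))$. In particular, $GH_k=H_{k-1}F$.*

*(ii) $\sup_k\sup_{\Omega_k(a)}|H_k-H_0|\to0$ as $a\to0$.*

*(iii) Let $X$ be connected, contain a real point $x$, and satisfy $\operatorname{diam}F^jX\le a_0$ for $0\le j\le k$. If $m\ge k$ and $z\in X\cap\Omega_m(a_0)$, then*
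$$|z-x|+|H_m(z)-h(x)|\le C\theta^k.$$

*(iv) For each $b>0$ there is $b'>0$ such that, for all $m$ and all $z\in\Omega_m(a_1)$ with $|\operatorname{Im}z|\ge b$, we have $|\operatorname{Im}H_m(z)|\ge b'$.*

*Proof.* Choose a chain of $z$ and put $H_k(z)=w'(H_0(z_k))$. Apply Lemma 4 to the image chain. It shows that this expression is defined when $a_0$ is small. It also gives (ii), uniformly over the choice of chain.

We prove (i) by induction on $k$. If $z$ lies in the images of two branches, then $Fz$ is real by (B2), and the two values of $\beta'(H_{k-1}(Fz))$ agree by (B3). Thus $H_k$ is well defined. It is continuous because the images of the branches give a locally finite closed cover of a thin strip.

If $H_k(z)=H_k(\tilde z)$, then $Fz=F\tilde z$ by induction. Then $z=\tilde z$ by (B2) for $G$ and (B3). The statements about $\mathbb R$ and the half-planes follow from (B1) and (B3).

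(iii) Let $\gamma$ be the segment from $H_0(z_k)$ to $H_{m-k}(z_k)$. Let $w'$ come from a chain of $z$ of length $k$. The set $X'=H_k(X)\cup w'(\gamma)$ is connected and contains $h(x)$ and $H_m(z)$. If $a_0$ is small, (ii) and Lemma 4 give $\operatorname{diam}G^jX'\le\varepsilon_0$ for $j\le k$. Apply Lemma 3(i) to $X$ and $X'$.

(iv) Let $\tilde H_m$ be the maps constructed in the same way from $h^{-1}$, with the same $a_0$. If $a_1$ is small, (ii) shows that $\zeta=H_m(z)$ lies in the domain of $\tilde H_m$. By (i), $\tilde H_m(\zeta)=z$.

Choose $k$ with $C\theta^k<b$. Suppose $\zeta$ is so close to $\mathbb R$ that the vertical segment from $\zeta$ to $\mathbb R$, and its first $k$ images, have diameter at most $a_0$. If $m\ge k$, then (iii) for $\tilde H_m$ gives $|\operatorname{Im}z|<b$. For the finitely many $m<k$, the same follows for $\zeta$ close enough to $\mathbb R$ by continuity and periodicity. ∎

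## 6. Average distance from a critical point

Fix a small $a_2\le\varepsilon_0/4$. For a critical point $c$ and $z\in\Omega_n(a_2)$, put
$$k_j=\log^+\frac{a_2}{\operatorname{dist}(z_j,c+\mathbb Z)}.$$
At most one $k_j$ is infinite, since $c$ is not periodic. The next lemma adapts [DPU].

**Lemma 6.** *There is a constant $\Gamma$ such that, for $0\le i\le n$, the sum of $k_i,\dots,k_n$ with one largest term omitted is at most $\Gamma(n-i)$.*

*Proof.* We claim that, if $j<j'$ and $k_l\le k_{j'}$ for all $j<l<j'$, then
$$\min(k_j,k_{j'})+\sum_{j<l<j'}k_l\le\Gamma(j'-j).\tag{3}$$
We use induction on $j'-j$. Put $k=\min(k_j,k_{j'})$. If some intermediate $k_l$ exceeds $k$, then $k=k_j$. Take the first such $l$ and add (3) for $(j,l)$ and $(l,j')$.

Otherwise all intermediate $k_l$ are at most $k$, and we may assume $k>0$. Put $u=a_2e^{-k}$. Let $B_j$ be the closed disc of radius $2u$ about the translate of $c$ nearest $z_j$, and put $B_l=F^{l-j}B_j\ni z_l$.

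Since $\|DF(\zeta)\|\le C\min(1,\operatorname{dist}(\zeta,c+\mathbb Z))$, there is a constant $A\ge1$ with
$$\operatorname{diam}B_{j+1}\le4Ae^{-k}u,\qquad \operatorname{diam}B_{l+1}\le Ae^{-k_l}\operatorname{diam}B_l .$$
The second inequality holds for $j<l<j'$ as long as $\operatorname{diam}B_l\le u$.

There is a first $l\in(j,j']$ with $\operatorname{diam}B_l>u$. If not, $B_{j'}$ would lie in an integer translate of $B_j$. All iterates of $B_j\cap\mathbb R$ would then have length at most $\varepsilon_0$, contradicting Lemma 1(i).

For this $l$ we obtain $k+\sum_{j<t<l}k_t\le(l-j)\log(4A)$. If $l<j'$, add (3) for $(l,j')$. This proves (3) with $\Gamma=\log(4A)$.

Now let $l_0$ maximize $k_l$ on $[i,n]$, and let $l_{t+1}$ maximize it on $(l_t,n]$. Add (3) for all the pairs $(l_t,l_{t+1})$, and for $(i,l_0)$ if $l_0>i$. ∎

## 7. Proof of Theorem 1(a)

We need a standard distortion estimate for maps of bounded degree.

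**Lemma 7.** *Let $Y$ be a Jordan domain, $S\subset Y$ a continuum, and $\Delta\subset S$ a Jordan domain. Given $K$ and $D$, there is $C$ with the following property.*

*Let $O$ be a simply connected domain in the upper half-plane. Let $R:O\to Y$ be proper, $K$-quasiregular and of degree at most $D$, with no branch value in $\Delta$. Let $w:S\to O$ be continuous, with $R\circ w=\mathrm{id}$. Then*
$$\operatorname{diam}w(S)\le C\operatorname{dist}(w(S),\mathbb R),\qquad(\operatorname{diam}w(S))^2\le C\operatorname{area}w(\Delta).$$

*Proof.* Fix a Riemann map $\psi:\mathbb D\to Y$ with $\psi(0)\in\Delta$. By Stoilow factorization, $R=\psi\circ B\circ\chi^{-1}$. Here $\chi:\mathbb D\to O$ is $K$-quasiconformal, $\chi(0)=w(\psi(0))$, and $B$ is a Blaschke product of degree at most $D$ with $B(0)=0$.

On the connected set $\chi^{-1}w(S)\ni0$ we have $|B|\le t<1$, where $t$ depends only on $\psi$ and $S$. So this set is covered by the pseudo-hyperbolic discs of radius $t^{1/D}$ about the zeros of $B$. It therefore lies in $\{|u|\le t_1\}$ for a uniform $t_1<1$.

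The set $w(\Delta)$ is a component of $R^{-1}\Delta$. By the Schwarz lemma, it contains $\chi(\{|u|<t_0\})$ for a uniform $t_0>0$.

By the distortion theorems of Koebe and Mori, the diameter of $\chi(\{|u|\le t_1\})$ is at most a constant times its distance from $\partial O$. It is also at most a constant times the inradius of $\chi(\{|u|<t_0\})$. ∎

### Step 1. Constants

Fix $a\le\min(a_1,a_2)$. Take it so small that each disc of radius $a$ centred on $\mathbb R$ lies in a region where $F$ is injective or has its critical normal form.

Apply Lemma 4 with $\varepsilon=a/4$. Choose admissible radii $r$ for $F$ and $r'$ for $G$ such that $H_0(B(x,r))\subset B(hx,r')$ for all real $x$. With $s=r/10$, obtain $\delta$ and $N$ valid for both maps.

Let $\Lambda\ge1$ be a Lipschitz constant of $F$. Choose $0<b<r/(10\Lambda)$ so small that:

- **(C1)** If $z\in\Omega_m(\Lambda b)$ and $\xi$ is real with $|\xi-\operatorname{Re}z_m|\le b$, then any chain of $z$, with its last point replaced by $\xi$, is a $\delta$-chain. So is its image chain.
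- **(C2)** If $\zeta\in\Omega_k(\Lambda b)$ and $\xi$ is real with $|\xi-\operatorname{Re}\zeta|\le b$, then $H_k(\zeta)\in H_0(B(\xi,r/2))$.

Condition (C2) can be met by Lemma 5(ii). Take $b'\le b$ from Lemma 5(iv). Finally, fix a $1$-periodic grid in $\mathbb R$ with mesh at most $b$.

### Step 2. The stopping time

Let $0<\operatorname{Im}z<b$, and suppose that $|\operatorname{Im}z_j|<b$ for $j<m$. Then $z\in\Omega_m(\Lambda b)$. Let $\xi_m$ be a grid point nearest to $\operatorname{Re}z_m$. Let $U_{j,m}$ be the component of $F^{-(m-j)}B(\xi_m,r)$ containing $z_j$.

By (C1) and Lemma 4, each $U_{j,m}$ lies in a disc of radius $a/4$ centred on $\mathbb R$. By the local form of $F$, it is simply connected and $F:U_{j,m}\to U_{j+1,m}$ is proper. The degree is $1$ unless $U_{j,m}$ contains a critical point, in which case it is the order of that point.

**Claim A.** *There is a constant $P$ with the following property. For $0\le i\le n$, with $U_{0,n}$ defined, some integer $m\in[(i+n)/2,n]$ has at most $P$ indices $j\in[i,m)$ for which $U_{j,m}$ contains a critical point.*

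If $c\in U_{j,m}$, then $|z_j-c|\le C\theta^{m-j}$ by Lemma 3(i). Hence $m-j\le C(1+k_j)$. For each $c$, discard an index $j\in[i,n]$ maximizing $k_j$. By Lemma 6, at most $C(n-i)$ pairs $(j,m)$ with $i\le j<m\le n$ and a critical point in $U_{j,m}$ remain. Average over the integers $m\in[(i+n)/2,n]$, and add $d$ for the discarded indices. This proves the claim.

Define $n(z)$ to be the first $n$ at which one of the following holds.

- **Type I:** $|\operatorname{Im}z_n|\ge b$.
- **Type II:** $U_{0,n}\cap\mathbb R=\emptyset$, and at most $P$ of the sets $U_{j,n}$, $0\le j<n$, contain a critical point.

Clearly $n(z)\ge1$. If $C\theta^{m_0}<\operatorname{Im}z$, then $U_{0,m}$ misses $\mathbb R$ for $m\ge m_0$, by Lemma 3(i). Claim A, with $i=0$ and $n=2m_0$, then gives $n(z)\le2m_0$. Thus $n(z)$ is finite and locally bounded on the strip $\Sigma=\{0<\operatorname{Im}z<b\}$.

### Step 3. Bounded dilatation

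**Claim B.** *There is a constant $K$ such that, for every $z\in\Sigma$ and $n=n(z)$, both $F^n|U_{0,n}$ and $G^n|H_n(U_{0,n})$ are $K$-quasiregular.*

Fix $i<n$. Apply Claim A to $i$ and $n-1$. We obtain $m\le n-1$ with $m-i\ge(n-1-i)/2$ and with at most $P$ critical indices in $[i,m)$.

We did not stop at time $m$. So either $U_{0,m}$ meets $\mathbb R$, or $U_{j,m}$ contains a critical point for some $j<i$. Critical points are real and $\mathbb R$ is forward invariant. In both cases, therefore, **$U_{i,m}$ meets $\mathbb R$.**

The set $X=U_{i,m}\cup U_{i,n}$ is connected, since both parts contain $z_i$. It and its first $m-i$ images have diameter at most $a$. Also $U_{i,n}\subset\Omega_{n-i}(a)$. Lemma 5(iii) gives
$$|\operatorname{Im}\zeta|+|\operatorname{Im}H_{n-i}(\zeta)|\le C\theta^{(n-1-i)/2}\qquad(\zeta\in U_{i,n}).$$

Now $F^iU_{0,n}=U_{i,n}$ and $G^iH_n(U_{0,n})=H_{n-i}(U_{i,n})$. By (2), the logarithm of the dilatation of either iterate is at most $C\sum_{j\ge0}\omega(C\theta^{j/2})<\infty$. This proves the claim.

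### Step 4. Corresponding round sets

Give each $z\in\Sigma$ a *label* $\sigma$. It consists of $n=n(z)$, the branches of one chain of $z$ of length $n$, the grid point $\xi=\xi_n$, and a stopping type that applies. Let $w,w'$ be the composed branches, and let $\Pi$ be the half-plane on which they are defined.

For type I, put
$$Y=B(\xi,r)\cap\operatorname{int}\Pi,\qquad S=\{\zeta\in\overline B(\xi,r/2)\cap\Pi:|\operatorname{Im}\zeta|\ge b'\},\qquad O=w(Y).$$
For type II, put
$$Y=B(\xi,r),\qquad S=\overline B(\xi,r/2)\cap\Pi,\qquad O=U_{0,n}.$$
In both cases let $\Delta=B(\xi\pm ir/4,r/8)$, with the sign chosen so that $\Delta\subset S$. Define
$$E_\sigma=w(S),\quad Z_\sigma=w(\Delta),\qquad E'_\sigma=w'(H_0S),\quad Z'_\sigma=w'(H_0\Delta).$$

The domain $O$ lies in the upper half-plane. The map $F^n:O\to Y$ is proper, of degree $1$ in type I and at most $(\max\ell_c)^P$ in type II. By Lemma 5(i), the same holds for
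$$G^n=H_0F^nH_n^{-1}:H_n(O)\to H_0(Y).$$
Modulo integer translations there are only finitely many triples $(Y,S,\Delta)$. Claim B and Lemma 7 therefore give
$$\operatorname{diam}E_\sigma\le C\operatorname{dist}(E_\sigma,\mathbb R),\qquad(\operatorname{diam}E_\sigma)^2\le C\operatorname{area}Z_\sigma,\tag{4}$$
and the same inequalities for $E'_\sigma$ and $Z'_\sigma$.

**Claim C.** *The families $(Z_\sigma)$ and $(Z'_\sigma)$ have bounded overlap.*

Suppose $\zeta\in Z_\sigma\cap Z_{\tilde\sigma}$, with times $n\le\tilde n$. Then $|\operatorname{Im}F^n\zeta|>r/8$. If $\tilde n-n\ge N$, Lemma 4 applied to the tail of the second chain gives $|\operatorname{Im}F^n\zeta|<r/10$, a contradiction. So at most $N$ times occur for a given $\zeta$.

Given the time $n$, the points $\zeta,\dots,F^n\zeta$ are non-real, so (B2) determines the branches. There are boundedly many possible grid points, and two types. The proof for $G$ is the same, since $H_0$ preserves imaginary parts. This proves the claim.

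Let $A_\sigma$ be the closure in $\Sigma$ of the set of points with label $\sigma$. These sets form a locally finite closed cover of $\Sigma$.

**Claim D.** *We have $A_\sigma\subset E_\sigma$. If $\sigma$ has time $n$, $k\ge n$ and $z\in A_\sigma\cap\Omega_k(\Lambda b)$, then $H_k(z)\in E'_\sigma$. In particular, if $A_\sigma$ meets $A_{\tilde\sigma}$, then $E'_\sigma$ meets $E'_{\tilde\sigma}$.*

By continuity, each $z\in A_\sigma$ satisfies $z\in\Omega_n(\Lambda b)$, $z=w(z_n)$ and $|\operatorname{Re}z_n-\xi|\le b$. In type I it also satisfies $|\operatorname{Im}z_n|\ge b$. Hence $z_n\in S$.

By (C2) and Lemma 5(i) and (iv), we have $H_{k-n}(z_n)\in H_0S$. Therefore $H_k(z)=w'(H_{k-n}(z_n))\in E'_\sigma$. For the last assertion, take $k$ to be the larger of the two times.

### Step 5. Length and area

Let $x\in\mathbb R$ and $0<t<b/2$. Put
$$l_1=h(x+t)-h(x),\qquad l_2=h(x)-h(x-t).$$
We bound $T=\log(l_2/l_1)$ when $l_2>l_1$. The other case is symmetric. Define
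$$u(\zeta)=\log\max\big(l_1,\min(l_2,|\zeta-h(x)|)\big),$$
and let $o_\sigma$ be the oscillation of $u$ on $E'_\sigma$.

For $t/2<R<3t/2$, let $\gamma_R\subset\Sigma$ be the open upper semicircle with centre $x-t/2$ and radius $R$. The function $u\circ h$ equals $\log l_2$ at its left endpoint and $\log l_1$ at its right endpoint.

As $z\in\gamma_R$ tends to an endpoint $y$, we have $H_{n(z)}(z)\to h(y)$. To see this, fix $k$. For $z$ near $y$, the segment $[y,z]$ and its first $k$ images have diameter less than $b$. So neither stopping condition holds up to time $k$, and Lemma 5(iii) gives $|H_{n(z)}(z)-h(y)|\le C\theta^k$.

A compact subarc of $\gamma_R$ is connected and meets finitely many $A_\sigma$. So the labels of its endpoints are joined by a sequence of distinct labels whose sets $A_\sigma$ meet the arc and intersect consecutively. By Claim D, the corresponding sets $E'_\sigma$ also intersect consecutively. Letting the subarc exhaust $\gamma_R$, we obtain
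$$T\le\sum_{\sigma:\,E_\sigma\cap\gamma_R\ne\emptyset}o_\sigma .$$

Let $\mathcal I$ be the set of labels for which $E_\sigma$ meets some $\gamma_R$. Integrating over $R$ and applying the Cauchy–Schwarz inequality gives
$$tT\le\sum_{\mathcal I}o_\sigma\operatorname{diam}E_\sigma\le\Big(\sum_{\mathcal I}o_\sigma^2\Big)^{1/2}\Big(\sum_{\mathcal I}(\operatorname{diam}E_\sigma)^2\Big)^{1/2}.\tag{5}$$

By (4), the sets $E_\sigma$ with $\sigma\in\mathcal I$ lie in $B(x,Ct)$. By (4) and Claim C, the last sum in (5) is at most $Ct^2$.

To estimate the other sum, put $d_\sigma=\operatorname{dist}(E'_\sigma,h(x))$. By (4), $|\zeta-h(x)|\asymp d_\sigma$ on $E'_\sigma$, and
$$o_\sigma^2\le\frac{(\operatorname{diam}E'_\sigma)^2}{d_\sigma^2}\le C\int_{Z'_\sigma}\frac{dA(\zeta)}{|\zeta-h(x)|^2}.$$
If $o_\sigma\neq0$, then $E'_\sigma$ lies in the annulus $l_1/C\le|\zeta-h(x)|\le Cl_2$. By Claim C, $\sum o_\sigma^2\le C(1+T)$.

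Thus (5) gives $T^2\le C(1+T)$. So $T$ is bounded, independently of $x$ and $t$. Scales $t\ge b/2$ are handled by compactness. Hence $h$ is quasisymmetric. ∎

## 8. Proof of Theorem 3

**(a)** Take a degree-two circle map with $f(0)=0$ and $3/2\le f'\le3$. Require $f'=2$ just to the left of $0$, $f'(x)=2+\omega(x)$ just to the right, and $f'$ Lipschitz elsewhere. Let $Q=\{0\}$.

The interval of $\eta_n$ to the left of $0$ has length comparable to $2^{-n}$. Let $y_n\ge3^{-n}$ be the length of the interval to the right. For large $n$, concavity gives
$$y_{n-1}=f(y_n)\ge2y_n\big(1+\omega(y_n)/4\big).$$
Since $\sum\omega(3^{-n})=\infty$, we get $2^ny_n\to0$. So the nearby geometry is unbounded. The conjugacy to the doubling map sends these two intervals to intervals of equal length, so it is not quasisymmetric.

**(b)** We start with a one-sided version of Denjoy's construction. Let $\gamma$ be irrational. Put $a_k=A(k+1)^{-1/\alpha}$ for $k\ge0$, with $A$ chosen so that $\sum a_k=1$. Blow up each point $-k\gamma$ of the circle to an open interval $I_k$ of length $a_k$. The complement $\mathcal K$ of these intervals is a Cantor set of measure zero.

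Set $f'=1$ on $\mathcal K$. On each $I_k$, let $f'-1$ be a positive symmetric tent function, chosen so that
$$\int_{I_0}f'=1,\qquad\int_{I_k}f'=a_{k-1}\quad(k\ge1).$$
The tents have height $O(1/k)=O(a_k^\alpha)$, so $f'$ is $\alpha$-Hölder. Its total integral is $2$.

Choose the primitive $f$ so that $f(I_1)=I_0$. Adding up the lengths of the gaps between $I_1$ and $I_k$ shows that $f(I_k)=I_{k-1}$ for all $k\ge1$. Hence $f(\mathcal K)\subset\mathcal K$, and $f|\mathcal K$ is semiconjugate to rotation by $\gamma$. So $\mathcal K$ contains no periodic point.

The degree-two map $f$ has a fixed point, necessarily in $I_0$. Call it $0$. Modify $f$ inside $I_0$ so that it is affine near $0$, keeping $f(0)=0$ and $f'>1$ on $I_0$. The lift $f:[0,1]\to[0,2]$ takes the value $1$ inside $I_1$.

Add to $f'$ a smooth nonnegative bump of integral $1$ supported in $I_1$. Integrating gives a diffeomorphism $v:[0,1]\to[0,3]$. Extend it to an odd map with $v(x+2)=v(x)+6$. Modulo $2$, the map $v$ acts on $\mathcal K$ and on the $I_k$ with $k\ge2$ as $f$ does modulo $1$. Define $q:[-1,1]\to[-1,1]$ by
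$$q(-\cos\pi x)=-\cos\pi v(x).$$

*Regularity.* Near $\pm1$ the map $q$ is analytic, and $q'(\pm1)=v'(0)^2>1$. Elsewhere $q'=v'(x)\sin\pi v(x)/\sin\pi x$. So $q$ has exactly two critical points. Both are quadratic, and $q'(y)/(y-c)$ is $\alpha$-Hölder near each. Thus $q$ is $C^{1+\alpha}$ in the sense of [J2].

*Conjugacy.* The limit $H=\lim3^{-n}v^n$ is continuous, odd and nondecreasing. It satisfies $H(x+2)=H(x)+2$ and $H\circ v=3H$. Since $v'$ is periodic and exceeds $1$ almost everywhere, the lengths of the iterates of any interval tend to infinity. Hence $H$ is injective. It induces a conjugacy from $q$ to the geometrically finite map $4y^3-3y$.

*Periodic points.* The multiplier of an interior cycle is, up to sign, a product of values $v'\ge1$. No cycle lies in $\mathcal K$, so at least one factor exceeds $1$. The endpoints are also repelling.

*Failure of decay.* The image of $I_k$ under $-\cos\pi x$ has length comparable to $k^{-1/\alpha}$, and $q^{k-1}$ is a diffeomorphism on it. So $q$ does not have exponential decay. In particular, it is not geometrically finite, and it is not quasisymmetrically conjugate to $4y^3-3y$. ∎
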